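\documentclass[twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\l{\ell}
\def\T{\theta}
\def\cC{\mathcal{C}}
\def\cG{\mathcal{G}}
\def\cR{\mathcal{R}}
\def\cO{\mathcal{O}}

\begin{document}

\title{Worst-Case Capacity of Wireless Sensor Networks\\at Every Level of Reliability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rate at which a sensor network can aggregate its measurements depends on the
placement of the nodes, the routes, the schedule, and the transmit powers. For
arbitrary planar placements in the signal-to-interference-plus-noise ratio (SINR)
model, the best known guarantees are $\Omega(1/\log n)$ and $\Omega(1/\log^*\Delta)$,
where $n$ is the number of nodes and $\Delta$ is the ratio of the largest to the
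smallest distance. Whether a constant rate is always achievable has been open. We
show that it is. For path loss exponent $\alpha>2$ and SINR threshold $\T\geq 1$, the
worst-case capacity is $\Theta(\max\{1/n,\T^{-2/\alpha}\})$, with constants that
depend only on $\alpha$. The peak power is within a constant factor of the power
needed for connectivity. More generally, for every placement and every mix of
unicast, multicast, and aggregation sessions, one geometric contention parameter
determines the capacity region up to a factor that does not depend on the network.
This factor grows like $\log\log\T$, which is tight. Under Rayleigh fading, every
placement can aggregate at rate $\eta$ with link outage probability
$O(\eta^{\alpha/2})$, and the exponent cannot be improved in the worst case.
\end{abstract}

\section{Introduction}
The basic task of a sensor network is to report a function of its measurements, such
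as their maximum, to a sink. The measurements are taken repeatedly, in frames, and
the figure of merit is the number of frames that can be aggregated per time slot.
Sensors are placed where the application needs them, so a guarantee on this rate
should hold for every placement.

\begin{definition}[Worst-case capacity]
$R^*(n,\T)$ is the infimum, over all placements of $n$ nodes in the plane and all
choices of the sink, of the largest aggregation rate achievable at SINR threshold $\T$.
\end{definition}

Capacity scaling was first studied in \cite{GK}, and for aggregation in \cite{GiK}.
The problem of determining $R^*$ was posed by Moscibroda \cite{Mos}, building on
\cite{MW}. He proved that power control gives $R^*=\Omega(1/\log^2 n)$ for fixed $\T$,
whereas the protocol model allows only $\Theta(1/n)$. Halld\'orsson and Mitra
\cite{HM} improved the bound to $\Omega(1/\log n)$. Halld\'orsson and Tonoyan
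\cite{HT18} achieved the rate $\Omega(1/\log^*\Delta)$ on the minimum spanning tree
(MST), and they showed that some MSTs need $\Omega(\log^*\Delta)$ slots. The only
upper bound on $R^*$ has been a constant.

The same gap appears for general traffic. Routing and scheduling algorithms such as
those in \cite{Kes,EMM} lose at least logarithmic factors. Conflict graphs describe
SINR feasibility up to a factor $O(\log^*\Delta)$, and for a prescribed set of links
no conflict graph does better \cite{HT15}.

In this paper we close both gaps. The thinning step of our schedule follows the outage analysis of random
networks by Giacomelli, Ganti, and Haenggi \cite{GGH}. They thin the transmitters to a
small density $\eta$ and bound the failure probability of the typical link by a first
moment of the interference. That moment is controlled by counting interferers cell by
cell. A hard core around each transmitter removes the dominant terms and gives outage
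of order $\eta^{\alpha/2}$, and a packing argument shows that the exponent is optimal.

This analysis requires that interferers do not accumulate near the typical link
\cite[Condition (C.1)]{GGH}. In a worst-case placement they do: a node may be
surrounded by other transmitters at arbitrarily many scales. Our observation is that
the nodes responsible for the accumulation can also serve as relays. Each occupied
scale offers a choice, and if the choices are made at random, the probability that a
hop ends near a given node decays geometrically in the number of occupied scales
around that node. The first-moment analysis then applies to every placement.

In \cite{GGH}, the effect of the geometry is summarized by a spatial contention
parameter. For a deterministic network, the following quantity plays this role. It is
a weighted form of the sparsity of a link set \cite{HM2}.

\begin{definition}[Contention of a load]
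Let $f$ assign a load $f_e\geq 0$ to each link $e$, of length $\l_e$. For $\beta\geq1$,
\[
\gamma_\beta(f)\triangleq\sup_{z\in\R^2,\ \rho>0}\ \
\sum_{e:\ \l_e\geq\rho,\ d(z,e)\leq\beta\rho} f_e\,,
\]
where $d(z,e)$ is the distance from $z$ to the nearer endpoint of $e$.
\end{definition}

Section \ref{sec:model} specifies the model. Section \ref{sec:main} contains three
theorems: the first bounds the capacity region of an arbitrary network, the second
shows how the inner bound is achieved, and the third determines $R^*$. Section
\ref{sec:examples} gives the placements that make the bounds tight and two extensions,
and Section \ref{sec:conclusions} concludes.

\section{System Model}
\label{sec:model}
The nodes form an arbitrary set $X\subset\R^2$ of $n\geq2$ points. A link
$v=(s_v,r_v)$ is an ordered pair of distinct nodes, and $\l_v=\|s_v-r_v\|$. We write
$d(u,v)$ for the least distance between an endpoint of $u$ and an endpoint of $v$. The
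path loss exponent is $\alpha>2$, the noise power is $W>0$, and the threshold is
$\T\geq1$. We put
\[ b\triangleq\T^{1/\alpha},\qquad \Lambda\triangleq\log_2\log_2(4\T)\geq 1 . \]

Time is slotted, and the powers may be chosen anew in each slot. A set $S$ of links is
{\em feasible} if no two of them share a node and there are powers $P_v>0$ such that
\begin{equation}
P_v\l_v^{-\alpha}\geq\T\Big(W+\sum_{u\in S\setminus\{v\}}P_u\|s_u-r_v\|^{-\alpha}\Big),
\quad v\in S .
\label{eq:sinr}
\end{equation}
The loads that can be scheduled form the convex hull $\cR$ of the indicator vectors of
the feasible sets. Subsets of feasible sets are feasible, so $\cR$ contains every
nonnegative vector that lies below one of its elements.

A {\em session} has a root and a set of terminals. For a multicast session, which
includes unicast and broadcast, a {\em route} is a multiset of links that contains a
directed path from the root to every terminal. For an aggregation session, the paths
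lead from the terminals to the root. Such a route contains a tree along which each node
merges its inputs into one packet. As in \cite{Mos}, the function is perfectly
compressible and there is no coding across frames.

A {\em routing} assigns nonnegative weights to finitely many routes. The rate of a
session is the total weight of its routes, and the load of a link is the weighted number
of its occurrences. For given sessions, the {\em capacity region} $\cC$ is the set of rate
vectors of routings with load in $\cR$. The quantity $R^*$ refers to a single aggregation
session in which all nodes are terminals.

We write $x\lesssim y$ if $x\leq Cy$ for a constant $C$ that depends only on $\alpha$, and
$x\asymp y$ if $x\lesssim y\lesssim x$. Covering a large disk by small ones gives
\begin{equation}
\gamma_\beta(f)\leq\gamma_{\beta'}(f)\lesssim(\beta'/\beta)^2\gamma_\beta(f),
\quad \beta'\geq\beta .
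\label{eq:cover}
\end{equation}
If $u$ and $v$ are distinct links of a feasible set, the product of their constraints
\eqref{eq:sinr} gives $\|s_u-r_v\|\,\|s_v-r_u\|\geq b^2\l_u\l_v$. By the triangle
inequality,
\begin{equation}
\Big(1+\frac{\|s_u-s_v\|}{\l_u}\Big)\Big(1+\frac{\|s_u-s_v\|}{\l_v}\Big)\geq b^2 .
\label{eq:pair}
\end{equation}

\section{Capacity Scaling for Arbitrary Placements}
\label{sec:main}
\subsection{General result}
Let $\cG$ be the set of rate vectors of routings whose load satisfies
$\gamma_b(f)\leq1$. Its definition involves neither powers nor sums of interference.

\begin{theorem}[Bounds on the capacity region]
\label{thm:region}
There is a constant $c=c(\alpha)>0$ such that for every placement, every collection of
sessions, and every $\T\geq1$,
\[ (c/\Lambda)\,\cG\ \subseteq\ \cC\ \subseteq\ 2(3^\alpha+1)\,\cG . \]
\end{theorem}
\begin{IEEEproof}
The inner bound follows from Theorem \ref{thm:emul} below. For the outer bound, fix a
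feasible set, a point $z$, and $\rho>0$. Suppose that $m$ of its links have length at
least $\rho$ and their sender within $b\rho$ of $z$. Any two of them satisfy
$\|s_u-r_v\|\leq 2b\rho+\l_v\leq3b\l_v$. Applying \eqref{eq:sinr} to the one with the
least power gives $1\geq(m-1)3^{-\alpha}$.

If instead the receivers are within $b\rho$ of $z$, then $\|s_u-r_v\|\leq3b\l_u$, and the
link with the least value of $P_v\l_v^{-\alpha}$ gives the same inequality. So
$\gamma_b\leq2(3^\alpha+1)$ for feasible sets. Since $\gamma_b$ is convex, this holds on
all of $\cR$.
\end{IEEEproof}

{\em Discussion of the bounds:}
\begin{enumerate}
\item For fixed $\T$, the two bounds differ by a factor that is independent of $n$,
$\Delta$, and the traffic. The factor $\Lambda$ is necessary, see Section
\ref{sec:chain}.
\item Restricting $z$ to $X$ and $\rho$ to the link lengths changes $\gamma_b$ by at most
a constant factor. So $O(n^3)$ explicit linear constraints on the load suffice.
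\item The $\Omega(\log^*\Delta)$ lower bounds of \cite{HT15,HT18} concern prescribed links.
Here packets are relayed, and different packets of a session take different routes. We
make no claim about the rate of a single fixed tree of direct transmissions.
\end{enumerate}

\subsection{Achieving the inner bound}
\begin{theorem}[Emulation of a load]
\label{thm:emul}
Let $f\neq0$ be a load, let $\l_{\max}$ be the largest length in its support, and let
\[ \Gamma\triangleq\min\{\Lambda\gamma_b(f),\ b^2\gamma_1(f)\} . \]
Each link $e$ can be replaced by a random directed walk from $s_e$ to $r_e$, with
finitely many outcomes, such that the resulting mean load $f'$ satisfies
\[ (c/\Gamma)\,f'\in\cR \]
for a constant $c=c(\alpha)>0$. The schedule uses no power above
$5^{\alpha+1}\T W\l_{\max}^\alpha$.
\end{theorem}
Proof: See Appendices A--D.

Replacing the links of a route by walks gives a route of the same session. So if $f$ is
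the load of a routing, then $c/\Gamma$ times its rate vector lies in $\cC$.

The scheme has three parts. A packet on $e$ moves away from $s_e$ through one random
relay per occupied scale, crosses over, and descends to $r_e$ in the same way. In each
slot, hops become candidates independently with small probability. Candidates that lie in
the guard zone of a larger candidate or fail an interference test then withdraw, and the
rest are assigned powers.

\subsection{The worst-case capacity}
\begin{theorem}[Worst-case capacity]
\label{thm:worst}
For all $n\geq2$ and $\T\geq1$,
\[ R^*(n,\T)\asymp\max\{1/n,\ \T^{-2/\alpha}\} . \]
The same holds for broadcast from one node. For every placement, a rate of this order is
achieved with a peak power of at most $5^{\alpha+1}$ times the least peak power that
permits a positive rate.
\end{theorem}
\begin{IEEEproof}
The upper bound is proved in Section \ref{sec:lattice}. For the lower bound, let $f$ be
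the indicator of an MST, directed towards the root or away from it. Scheduling one link
per slot gives the rate $1/(n-1)$. By Theorem \ref{thm:emul}, it remains to show that
$\gamma_1(f)\lesssim1$. This property of the MST is known (see \cite{HM,HM2}), and we
include the short argument.

Consider the edges of length at least $\rho$ with an endpoint within $\rho$ of $z$, and
orient each away from such an endpoint. Cover the disk by $81$ squares of diameter less
than $\rho/3$, and divide the directions into $12$ sectors of angle $\pi/6$. Suppose that
distinct edges $(p,p')$ and $(y,y')$, of lengths $\l\leq\l'$, start in the same square and
point into the same sector. Then $\|p-y\|<\l'$ and
\[ \|p'-y'\|\leq\rho/3+(\l'-\l)+2\l\sin(\pi/12)<\l' . \]
Deleting $(y,y')$ splits the MST into two parts at distance $\l'$ from each other. But $y$
and $p$ are in the same part, and so are $p$ and $p'$, and $p'$ and $y'$. This is a
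contradiction, so $\gamma_1(f)\leq81\cdot12$.

Finally, every route contains a link at least as long as the longest edge of the MST. By
\eqref{eq:sinr}, that link needs power at least $\T W\l_{\max}^\alpha$.
\end{IEEEproof}

\section{Examples and Extensions}
\label{sec:examples}
\subsection{The square lattice}
\label{sec:lattice}
Let $X$ consist of $n$ points of $\mathbb{Z}^2$ in a square of side $\sqrt n$. All links
have length at least $1$. By \eqref{eq:pair}, the senders of a feasible set are at least
$\max\{1,b-1\}\geq b/2$ apart, so its size is $\lesssim1+n/b^2$. Every aggregation or
broadcast route has at least $n-1$ links. The rate is therefore $\lesssim1/n+b^{-2}$,
which completes the proof of Theorem \ref{thm:worst}. Up to a constant, no placement is
worse than the lattice.

\subsection{A chain of isolated pairs}
\label{sec:chain}
Let $\l_t=2^{4^t}$ for $1\leq t\leq T$, where $T$ is the largest integer with $\l_T\leq b$.
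For large $\T$ we have $T\asymp\Lambda$. On a line, place the source of unicast session $t$
at $b\sqrt{\l_t}$ and its destination at $b\sqrt{\l_t}+\l_t$.

For $t<t'$, the gap between the two pairs is at least $b(\l_t^2-2\l_t)>2b\l_t$. Hence unit
loads on the direct links have $\gamma_b=1$, and $(1,\ldots,1)\in\cG$. Also, every link
that leaves source $t$ has length at least $\l_t$. For links that leave sources $t<t'$,
the left side of \eqref{eq:pair} is thus at most
\[ \frac{2b\sqrt{\l_{t'}}}{\l_t}\cdot\frac{2b}{\sqrt{\l_{t'}}}=\frac{4b^2}{\l_t}<b^2 . \]
So only one source can transmit per slot, and the sum of the $T$ rates is at most $1$. The
factor $\Lambda$ in Theorem \ref{thm:region} has the right order.

\subsection{Extensions}
\subsubsection{Rayleigh fading}
Multiply all received powers by iid exponential variables of mean $1$, drawn anew in each
slot and unknown to the scheduler. Call a node-disjoint set of links $\epsilon$-feasible
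if some powers give every link an outage probability of at most $\epsilon$.

\begin{corollary}[High-reliability regime]
For $0<\epsilon\leq1/2$, the worst-case capacity with $\epsilon$-feasible sets is
$\asymp\max\{1/n,(\epsilon/\T)^{2/\alpha}\}$.
\end{corollary}
\begin{IEEEproof}
Divide the right side of \eqref{eq:sinr} by the left side, and write the ratio as
$a=a_0+\sum_u a_u$, where $a_0$ is the noise term. The success probability is
$e^{-a_0}\prod_u(1+a_u)^{-1}$. As in \cite{GGH,KB}, it lies between $e^{-a}$ and
$1/(1+a)$. So $a\leq\epsilon$ is sufficient for outage at most $\epsilon$, and
$a\leq2\epsilon$ is necessary. Now apply Theorem \ref{thm:worst} with the thresholds
$\T/\epsilon$ and $\T/(2\epsilon)$. Retransmissions cost a factor of at most $2$.
\end{IEEEproof}

In the terminology of \cite{GGH}, the interference scaling exponent $\kappa=\alpha/2$ is
attainable uniformly over all placements.

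\subsubsection{Other dimensions}
In $\R^D$ with $\alpha>D$, the worst-case capacity is of order
$\max\{1/n,\T^{-D/\alpha}\}$. In the proofs, the exponent $2$ in the covering and packing
bounds becomes $D$, so that $\alpha-2$ becomes $\alpha-D$. Cubes and cones replace the
squares and sectors in the MST argument.

\section{Conclusions}
\label{sec:conclusions}
We have determined the worst-case capacity of wireless sensor networks up to a factor that
depends only on the path loss exponent. Table \ref{tab:summary} compares the result with
earlier guarantees. For fixed $\T$, the whole capacity region of any placement is given,
up to a constant, by a count of long links near each point. Once packets may be relayed,
the additive nature of interference costs only a constant factor.

Our scheduler knows the placement, and we have not bounded the delay. It remains open
whether a distributed protocol can attain the same rate.

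\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|}
\hline
Reference & Guaranteed rate & Routing\\\hline
\cite{Mos} & $\Omega(1/\log^2n)$ & fixed tree\\\hline
\cite{HM} & $\Omega(1/\log n)$ & MST\\\hline
\cite{HT18} & $\Omega(1/\log^*\Delta)$ & MST\\\hline
Theorem \ref{thm:worst} & $\Theta(1)$ & MST with random relays\\\hline
\end{tabular}
\caption{Aggregation rates for arbitrary planar placements, with power control and fixed $\T$.}
\label{tab:summary}
\end{table}

\section*{Appendix}
\setcounter{subsection}{0}
Fix the load $f$ of Theorem \ref{thm:emul}, and write $\gamma_\beta=\gamma_\beta(f)$ and
$g=\gamma_b$. By \eqref{eq:cover}, $g\lesssim\Gamma$.

\subsection{Random relays}
Routing through random intermediate nodes goes back to \cite{Val}, and spreading traffic
over a hierarchy of cells is used in \cite{NGS}. Here the relay distribution is adapted to
the occupied scales.

Let $M=16b$. The {\em class} of a number $t>0$ is $\lfloor\log_Mt\rfloor$. For $y\in X$,
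let $\cO(y)$ be the set of classes of the distances from $y$ to the other nodes, and let
\[ N_y(m,k)\triangleq|\cO(y)\cap[m,k]| , \]
which is $0$ if $m>k$. Suppose that $\|p-y\|\leq M^m$. If $j\in\cO(p)$ and $m<j<k$, then
$\cO(y)$ contains $j-1$, $j$, or $j+1$. Hence
\begin{equation}
N_p(m,k)\leq3N_y(m,k)+2\quad\text{if }\|p-y\|\leq M^m .
\label{eq:compare}
\end{equation}

For $z\in X$ and an integer $k$, define a random node $Y(z,k)$ as follows. Start at $z$ and
perform steps $j=k,k-1,\ldots$. In step $j$, toss a fair coin. If it shows heads and the
current node $p$ has $j\in\cO(p)$, move to a node whose distance from $p$ has class $j$,
chosen by a fixed rule. Otherwise stay. Only finitely many moves are possible, and $Y(z,k)$
is the final node. Steps $j,j-1,\ldots$ together move by less than $2M^{j+1}$.

\begin{lemma}
\label{lem:ball}
Let $q=(15/16)^{1/4}$. For all $y,z\in X$ and all integers $m,k$,
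\[ \P(\|Y(z,k)-y\|\leq M^m)\leq q^{N_y(m,k)-3} . \]
\end{lemma}
\begin{IEEEproof}
Let $j\in\cO(y)$ with $m+2\leq j\leq k-1$. Condition on all coins before step $j+1$, and let
$p$ be the current node. We claim that some outcome of the four coins of steps
$j+1,\ldots,j-2$ leaves the walk at distance at least $M^{j-1}/2$ from $y$.

If $\|p-y\|\geq M^{j-1}/2$, take four tails. Otherwise, the node that witnesses
$j\in\cO(y)$ shows that $\cO(p)$ contains some $i\in\{j-1,j,j+1\}$. Take heads in step $i$
only. The walk then moves at least $M^{j-1}$ away from $p$, which proves the claim.

The remaining steps move by less than $2M^{j-2}\leq M^{j-1}/8$. After this outcome, the
final distance from $y$ therefore exceeds $M^{j-2}\geq M^m$. At least $(N_y(m,k)-3)/4$ of
the admissible $j$ are congruent modulo $4$, and their groups of steps are disjoint. Each
group produces such an outcome with conditional probability at least $1/16$.
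\end{IEEEproof}

Let $e=(s,r)$ be a link whose length has class $k$. Let $j_1<\cdots<j_a$ be the elements of
$\cO(s)$ below $k$. Put $s^0=s$ and draw $s^t$ with the law of $Y(s,j_t)$ for
$1\leq t\leq a$. Define $r^0,\ldots,r^{a'}$ from $r$ in the same way, all draws being
independent. The walk that replaces $e$ is
\[ s^0\to s^1\to\cdots\to s^a\to r^{a'}\to\cdots\to r^1\to r^0 . \]
Give each hop a {\em label} $\lambda$. The middle hop has label $\l_e$. The hop between
$s^{t-1}$ and $s^t$ has label $M^{j_t+1}$, and likewise on the side of $r$. The class of a
hop is the class of its label. Hops whose endpoints coincide are dropped.

The walk defining $Y(s,\cdot)$ stays at $s$ until it reaches a step in $\cO(s)$. So
$s^{t-1}$ has the law of $Y(s,j_t-1)$, and $s^a$ has the law of $Y(s,k-1)$. Also
$k\in\cO(s)\cap\cO(r)$. This gives the following facts.
\begin{itemize}
\item The link $e$ produces at most three hops of each class, and their labels are at most
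$\l_e$.
\item Each endpoint of a hop of class $h$ has the law of $Y(z,h-1)$ or $Y(z,h-2)$, where $z$
is an endpoint of $e$ and $\cO(z)$ contains $h-1$ or $h$.
\item That endpoint is within $2M^h\leq2\lambda$ of $z$, and the hop has length at most
$5\lambda$.
\end{itemize}

From now on, a hop $u$ is a link together with a label $\lambda_u$, of class $h_u$. Let
$\nu(u)$ be the sum over $e$ of $f_e$ times the expected number of occurrences of $u$ in the
walk of $e$. Only the finitely many hops with $\nu(u)>0$ are considered. The mean load $f'$
is obtained from $\nu$ by summing over the labels.

Call a class $h$ {\em relevant} for $y$ if $\cO(y)$ meets $[h-2,h+1]$. For given $m$ and $N$,
the classes $h\geq m$ with $N_y(m,h)=N$ form an interval, in which only the first element can
belong to $\cO(y)$. At most four of them are relevant. Hence
\begin{equation}
\sum_{h\geq m,\ h\text{ relevant for }y}q^{N_y(m,h)/4}\lesssim1 .
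\label{eq:relevant}
\end{equation}

\begin{lemma}
\label{lem:mass}
Let $y\in X$ and let $h$ be a class. For $\rho>0$ and $\beta\geq1$,
\begin{equation}
\nu\{u:h_u=h,\ \rho\leq\lambda_u\leq\beta\rho,\ d(y,u)\leq\beta\rho\}\lesssim\gamma_\beta .
\label{eq:large}
\end{equation}
For integers $m\leq h+1$,
\begin{equation}
\nu\{u:h_u=h,\ d(y,u)\leq M^m\}\lesssim g\,q^{N_y(m,h)} ,
\label{eq:small}
\end{equation}
and the left side of \eqref{eq:small} is zero unless $h$ is relevant for $y$.
\end{lemma}
\begin{IEEEproof}
A hop counted in \eqref{eq:large} comes from a link $e$ with $\l_e\geq\rho$ and
$d(y,e)\leq3\beta\rho$. So the mass is at most $3\gamma_{3\beta}\lesssim\gamma_\beta$.

In \eqref{eq:small}, we have $\l_e\geq M^h$, and the endpoint $z$ of $e$ that generates the
nearby endpoint of the hop is within $2M^{h+1}$ of $y$. These links have total load at most
$\gamma_{2M}\lesssim g$. By Lemma \ref{lem:ball}, each endpoint of each of their hops of class
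$h$ is within $M^m$ of $y$ with probability at most $q^{N_y(m,h)-5}$. This proves
\eqref{eq:small}.

Moreover, some node $z'$ satisfies $M^{h-1}\leq\|z-z'\|<M^{h+1}$. One of $z$ and $z'$ is then
at a distance in $[M^{h-1}/2,3M^{h+1})$ from $y$, so $h$ is relevant.
\end{IEEEproof}

Lemma \ref{lem:mass} implies a cell count of the kind used in \cite{GGH}:
\begin{equation}
\nu\{u:\lambda_u\geq\rho,\ d(y,u)\leq R\}\lesssim g\Big(\frac{R}{b\rho}\Big)^2,
\quad R\geq b\rho .
\label{eq:count}
\end{equation}
Indeed, let $M^{m-1}\leq R<M^m$. The classes $h\geq m-1$ contribute $\lesssim g$ by
\eqref{eq:small} and \eqref{eq:relevant}. For a class $h\leq m-2$, apply \eqref{eq:large} with
$\rho_h=\max\{\rho,M^h\}$ in place of $\rho$ and $\beta=R/\rho_h\geq b$. By \eqref{eq:cover},
this class contributes $\lesssim g(R/(b\rho_h))^2$. Only classes at least that of $\rho$ occur,
and summing over them gives \eqref{eq:count}.

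\subsection{Power assignment}
The next lemma adapts the recursive power assignment of Kesselheim \cite{Kes}. We treat the
diagonal term separately to track the dependence on $\T$, and we add a condition that bounds
the peak power. For links $u,v$ with $d=d(u,v)>0$, let
\begin{equation}
w(u,v)\triangleq\T\Big(\frac{\l_u}{d}\Big)^{\alpha}
\Big(1+\T\min\Big\{1,\Big(\frac{\l_v}{d}\Big)^{\alpha}\Big\}\Big),
\label{eq:w}
\end{equation}
and let $\delta=3^{-\alpha}/32$.

\begin{lemma}
\label{lem:power}
Let $S$ be a node-disjoint set of links with a total order $\prec$. Suppose that every $v\in S$
satisfies
\begin{equation}
\sum_{u\prec v}w(u,v)\leq\delta,\qquad
\sum_{u\succ v}\T\Big(\frac{\l_v}{d(u,v)}\Big)^\alpha\leq\delta ,
\label{eq:suff}
\end{equation}
with sums over $u\in S$. Then $S$ is feasible with powers at most
$5\T W\max_{v\in S}\l_v^\alpha$.
\end{lemma}
\begin{IEEEproof}
Let $A(v,u)=\T(\l_v/\|s_u-r_v\|)^\alpha$ for $u\neq v$, let $A(v,v)=0$, and let
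$\xi_v=\T W\l_v^\alpha$. Then \eqref{eq:sinr} reads $P\geq AP+\xi$. Write $A=A^++A^-$, where
$A^+$ holds the entries with $u\succ v$. We first show that, entrywise,
\begin{equation}
A^-A^+\leq(A+I)/16 .
\label{eq:twostep}
\end{equation}
With $a_u=\|s_u-r_v\|\geq d(u,v)$ and $a_u'=\|s_{v'}-r_u\|\geq d(u,v')$,
\[ (A^-A^+)(v,v')=\sum_{u\prec v,\ u\prec v'}\T^2\Big(\frac{\l_v\l_u}{a_ua_u'}\Big)^\alpha . \]
The first condition in \eqref{eq:suff} gives $\l_u\leq a_u$, so
$\|s_{v'}-r_v\|\leq3\max\{a_u,a_u'\}$. For $v'\neq v$, the sum is therefore at most
\[ 3^\alpha A(v,v')\sum_u\T\Big(\frac{\l_u^\alpha}{a_u^\alpha}+\frac{\l_u^\alpha}{(a_u')^\alpha}\Big)
\leq2\cdot3^\alpha\delta A(v,v') . \]
For $v'=v$ we have $\l_v/\max\{a_u,a_u'\}\leq3\min\{1,\l_v/d(u,v)\}$, so the sum is at most
$3^\alpha\sum_{u\prec v}w(u,v)\leq3^\alpha\delta$. This proves \eqref{eq:twostep}.

Define $P=4(A^+P+\xi)$ recursively, starting from the last link. The first condition in
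\eqref{eq:suff} also gives $A^-\xi\leq\delta\xi$. Hence
\begin{align*}
A^-P&\leq\tfrac14(A^-P+A^+P+P)+4\delta\xi\\
&\leq\tfrac14A^-P+\tfrac5{16}P .
\end{align*}
So $A^-P\leq\frac5{12}P$ and $AP+\xi\leq(\frac5{12}+\frac14)P\leq P$. By the second condition in
\eqref{eq:suff}, $\max P\leq4\delta\max P+4\max\xi$, and thus $\max P\leq5\max\xi$.
\end{IEEEproof}

\subsection{Guard zones}
Order the hops by increasing label, breaking ties in a fixed way. Put
\[ \sigma=\frac{\alpha-2}{2\alpha},\qquad L=\Big\lceil\frac{3\alpha}{\alpha-2}\Big\rceil . \]
For $u\prec v$, let $d=d(u,v)$, and fix an endpoint $y$ of $u$ and an endpoint $p$ of $v$ with
$\|p-y\|=d$. If $d>0$, let $j$ be the class of $d$. We say that $v$ {\em guards} $u$ in either
of two cases:
\begin{itemize}
\item {\em Far guard:} $\lambda_v<d\leq b\lambda_v^{1-\sigma}\lambda_u^\sigma$.
\item {\em Near guard:} $d=0$, or $0<d\leq\lambda_v$ and $j\leq h_u+L+N_p(j,h_v)$.
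\end{itemize}
Separations of the first form appear in \cite{HT15b}. The second zone widens with the number
of occupied scales.

\begin{lemma}[Few hops guard a given hop]
\label{lem:guard}
For every hop $u$, $\nu\{v:v\text{ guards }u\}\lesssim\Gamma$.
\end{lemma}
\begin{IEEEproof}
It suffices to treat each endpoint $y$ of $u$ separately.

Part 1 (far guards): Let $Q_0=1$ and $Q_{t+1}=2Q_t^{1+\sigma}$. Put $\rho_t=Q_t\lambda_u$ and
$\beta_t=2bQ_t^{-\sigma^2}$. A far guard with $Q_t\leq\lambda_v/\lambda_u<Q_{t+1}$ satisfies
\[ \rho_t\leq\lambda_v<d\leq b\lambda_uQ_{t+1}^{1-\sigma}\leq\beta_t\rho_t . \]
Such guards exist only if $\beta_t>1$. They belong to at most two classes since $\beta_t<M$,
so by \eqref{eq:large} their mass is $\lesssim\gamma_{\beta_t}$.

For $t\geq1$ we have $\log_2Q_t\geq\max\{t,(1+\sigma)^{t-1}\}$. So the number of $t$ with
$\beta_t>1$ is $\lesssim\Lambda$, and $\sum_t\beta_t^2\lesssim b^2$. By \eqref{eq:cover},
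$\gamma_{\beta_t}\lesssim\min\{g,\beta_t^2\gamma_1\}$. The total is $\lesssim\Gamma$.

Part 2 (near guards): Let $m=h_u+L$. A near guard of class $h$ has $d<M^{h+1}$. By
\eqref{eq:small}, the $L+1$ classes $h_u\leq h\leq m$ contribute $\lesssim g$.

Let $h>m$ and $N=N_y(m,h)$. Let $m^*$ be the largest integer in $[m,h+1]$ with
$N_y(m^*,h)\geq N/4-1$. We claim that every near guard of class $h$ has $d\leq M^{m^*}$. This
is clear if $d<M^m$. Otherwise $m\leq j\leq h$. The guard condition and \eqref{eq:compare} give
\[ j-m\leq N_p(j,h)\leq3N_y(j+1,h)+3 . \]
Consequently
\[ N\leq(j-m+1)+N_y(j+1,h)\leq4N_y(j+1,h)+4 , \]
so $j+1\leq m^*$, which proves the claim. By \eqref{eq:small}, class $h$ contributes
$\lesssim g\,q^{N/4}$, and it contributes nothing unless it is relevant. By
\eqref{eq:relevant}, the sum over $h$ is $\lesssim g\lesssim\Gamma$.
\end{IEEEproof}

\begin{lemma}[First moments]
\label{lem:moment}
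For every hop $v$,
\begin{align}
\sum_{u\prec v,\ u\text{ not guarded by }v}\nu(u)\,w(u,v)&\lesssim g ,\label{eq:below}\\
\sum_{u\succ v}\nu(u)\min\Big\{1,\T\Big(\frac{\l_v}{d(u,v)}\Big)^\alpha\Big\}&\lesssim g ,
\label{eq:above}
\end{align}
where the minimum equals $1$ if $d(u,v)=0$.
\end{lemma}
\begin{IEEEproof}
Recall that a hop is at most five times as long as its label. For \eqref{eq:above}, apply
\eqref{eq:count} at both endpoints of $v$ with $\rho=\lambda_v$ and $R=2^ib\lambda_v$. The sum
is $\lesssim g\sum_{i\geq0}2^{(2-\alpha)i}\lesssim g$. We split \eqref{eq:below} according to
$d=d(u,v)$.

Part 1 ($d>\lambda_v$): Fix $i\geq0$, put $\rho=2^{-i}\lambda_v$, and consider the unguarded
hops with $\rho\leq\lambda_u<2\rho$. They satisfy
\[ d>R_i\triangleq b\lambda_v2^{-\sigma i}=b\rho\,2^{(1-\sigma)i} . \]
By \eqref{eq:w}, $w(u,v)\lesssim2^{\sigma\alpha i}(b\rho/d)^\alpha$. Summing over dyadic annuli
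beyond $R_i$ with \eqref{eq:count}, their contribution is
\[ \lesssim g\,2^{\sigma\alpha i}\Big(\frac{R_i}{b\rho}\Big)^{2-\alpha}
=g\,2^{-i(\alpha-2)/\alpha} . \]
The sum over $i$ is $\lesssim g$.

Part 2 ($0<d\leq\lambda_v$): Fix the endpoint $p$ of $v$. The class $j$ of $d$ lies in $\cO(p)$
and is at most $h_v$. For each $t\geq1$, at most one such $j$ has $N_p(j,h_v)=t$. An unguarded
hop with this $j$ has class $j-i$ for some $i>L+t$.

By \eqref{eq:count} with $\rho=M^{j-i}$ and $R=M^{j+1}$, these hops have mass
$\lesssim gM^{2i}$. Each has
$w(u,v)\lesssim b^{2\alpha}M^{\alpha(1-i)}\leq M^{3\alpha-\alpha i}$. Since $M\geq16$, the total is
\[ \lesssim gM^{3\alpha}\sum_{t\geq1}\ \sum_{i>L+t}M^{-(\alpha-2)i}
\lesssim gM^{3\alpha-(\alpha-2)L}\leq g . \]
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:emul}}
\begin{IEEEproof}
Let $\eta=2c/\Gamma$, where $c=c(\alpha)$ is small. By \eqref{eq:count},
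$\nu(v)\lesssim\Gamma$ for each hop $v$, so we may assume $\eta\nu(v)\leq1$. Make each hop $v$ a
{\em candidate} with probability $\eta\nu(v)$, independently of all others. A candidate $v$
transmits unless one of the following occurs:
\begin{enumerate}
\item Another candidate guards $v$.
\item The sum of $w(u,v)$ over the candidates $u\prec v$ not guarded by $v$ exceeds $\delta$.
\item The sum of $\min\{1,\T(\l_v/d(u,v))^\alpha\}$ over the candidates $u\succ v$ exceeds
$\delta$.
\end{enumerate}
Conditioning on $v$ being a candidate does not affect the other hops. By Markov's inequality
and Lemmas \ref{lem:guard} and \ref{lem:moment}, the three events have total conditional
probability $\lesssim\eta\Gamma=2c$. Choose $c$ so that this probability is at most $1/2$. Then
$v$ transmits with probability at least $(c/\Gamma)\nu(v)$.

No transmitting hop guards another. So the transmitting hops are node-disjoint, and the second
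and third tests imply \eqref{eq:suff}, since $\delta<1$. By Lemma \ref{lem:power}, they form a
feasible set in every outcome. All hops have length at most $5\l_{\max}$, so the powers are at
most $5^{\alpha+1}\T W\l_{\max}^\alpha$.

The expected indicator vector of this set lies in $\cR$. Summing over the labels shows that it
is at least $(c/\Gamma)f'$ in every coordinate. Hence $(c/\Gamma)f'\in\cR$.
\end{IEEEproof}

\end{document}
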